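\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{para}[thm]{--}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IG}{\mathbb G}
\newcommand{\IP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tell}{\mathrm T_\ell}
\newcommand{\Qlbar}{\overline{\IQ}_\ell}

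\title{The second Tate--Shafarevich groups of toric 1--motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which abelian groups occur as the second Tate--Shafarevich group of a 1--motive without abelian part over a number field. They are the groups $F\oplus\bigoplus_\ell(\IQ_\ell/\IZ_\ell)^{c(\ell)}$, where $F$ is finite and $c(\ell)$ depends only on which of finitely many rational polynomials have a root in $\IQ_\ell$. We also give an algorithm which decides whether the group is finite. The construction of all these groups is unconditional. The converse and the algorithm use the algebraic independence of $\ell$--adic logarithms, a case of the $p$--adic Schanuel conjecture, whose proof was recently announced by OpenAI.
\end{abstract}

\maketitle

\section*{Introduction and overview}

For a number field $k$ and a complex of Galois modules $C$, write $\Sha^i(k,C)$ for the group of classes in $H^i(k,C)$ which die at every place of $k$. For tori and lattices these groups are finite, and for abelian varieties only $\Sha^1$ is in doubt. When Harari and Szamuely extended the arithmetic duality theorems to 1--motives $M$, they asked whether $\Sha^2(k,M)$ is always finite (\cite{HS}, Remark 4.13). Jossen \cite{Jos} showed that it is not, by embedding $\IQ/\IZ$ into $\Sha^2(\IQ,G)$ for a semiabelian variety $G$. This leaves two problems: to say what the group can be, and to tell when it is finite.

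We treat both problems for \emph{toric} 1--motives, that is, for complexes $[Y\to T]$ where $Y$ is a Galois lattice and $T$ a torus. Jossen showed that this case is tied to Leopoldt's conjecture, and expected $\Sha^2$ to be finite in it (\cite{Jos}, Section 6 and Question 8.3). The answer turns out to be quite different.

For a nonzero polynomial $f\in\IQ[t]$, let $P(f)$ be the set of primes $\ell$ such that $f$ has a root in $\IQ_\ell$. We call a set of primes \emph{elementary} if it is a finite Boolean combination of sets $P(f)$. A function from the primes to the nonnegative integers is \emph{elementary} if it takes finitely many values, each on an elementary set.

\begin{mainthm}\label{Main1}
Let $F$ be a finite abelian group and let $c$ be an elementary function. There is a toric 1--motive $M$ over $\IQ$ such that
\begin{equation*}
\Sha^2(\IQ,M)\;\cong\; F\oplus\bigoplus_\ell(\IQ_\ell/\IZ_\ell)^{c(\ell)}. \tag{$\ast$}
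\end{equation*}
\end{mainthm}

So $\Sha^2$ can be $\IQ/\IZ$, or $\IQ_2/\IZ_2$, or the sum of the groups $\IQ_\ell/\IZ_\ell$ over the primes $\ell\equiv1\bmod 4$, or over the primes modulo which $2$ is not a cube. The proof is constructive and uses no transcendence theory.

The converse rests on the following statement about Iwasawa's $\ell$--adic logarithm.

\medskip
\noindent{\bf (AI)} \emph{For every prime $\ell$, logarithms of nonzero algebraic numbers in $\Qlbar$ which are linearly independent over $\IQ$ are algebraically independent.}
\medskip

The $\ell$--adic Schanuel conjecture says that if $z_1,\dots,z_m\in\mathbb C_\ell$ lie in the disc of convergence of $\exp$ and are linearly independent over $\IQ$, then the $z_i$ and $\exp(z_i)$ generate a field of transcendence degree at least $m$. Applied to suitable multiples of the logarithms, it gives (AI). A proof of this conjecture is the subject of a recent preprint of OpenAI \cite{OAI}. We have not checked that proof, and therefore keep (AI) visible as a hypothesis.

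\begin{mainthm}\label{Main2}
Assume \textup{(AI)}. For every toric 1--motive $M$ over a number field $k$, the group $\Sha^2(k,M)$ has the form $(\ast)$ with $F$ finite and $c$ elementary. There is an algorithm which, given $M$, computes $c$ and decides whether $\Sha^2(k,M)$ is finite.
\end{mainthm}

Granting \cite{OAI}, the two theorems give the complete list of second Tate--Shafarevich groups of toric 1--motives. For instance, the sum of the groups $\IQ_\ell/\IZ_\ell$ over the primes $\ell\equiv2\bmod5$ is not on it. We also obtain negative answers to the three questions which close \cite{Jos}. Our results fall short of a classification for all 1--motives: in the presence of an abelian part the method would need the analogue of (AI) for abelian logarithms, which we cannot prove.

We start from Jossen's duality between $\Sha^2$ and the group $\Sha^1$ of a Tate module. He bounds the rank of the latter by a closure operation on spaces of matrices (\cite{Jos}, Theorem 3.1 and Proposition 4.2), known in operator theory as the reflexive closure \cite{Lar}. To get the exact rank, one has to add a boundedness condition and the local conditions above $\ell$. The use of (AI) to replace logarithms by indeterminates is familiar from work on Leopoldt's conjecture and on structural rank \cite{Jau,Roy}. Here we combine it with Ax's theorem on the fields $\IQ_\ell$. Our examples descend from those of Schinzel \cite{Sch}, Jossen--Perucca \cite{JP} and Jossen. The new point is a system of linear equations attached to the Veronese surface. It leaves room for a single class, which the places away from $\ell$ destroy if one given polynomial has a root in $\IQ_\ell$, and the places above $\ell$ destroy if another one has none.

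\medskip
\noindent{\bf Overview:} Section \ref{Sec:Elem} collects the facts on elementary sets that we need. In Section \ref{Sec:Corank} we express the coranks of $\Sha^2$ in terms of $S$--units. Theorem \ref{Main2} is proved in Section \ref{Sec:Generic} and Theorem \ref{Main1} in Section \ref{Sec:Constr}. Section \ref{Sec:Jossen} deals with Jossen's questions, and the last section lists what remains open. Only Section \ref{Sec:Generic} depends on (AI).

\tableofcontents

\section{Elementary sets of primes}\label{Sec:Elem}

In this section we put elementary sets into a normal form and recall their role in the model theory of local fields.

\begin{lem}\label{Lem:Elem}
\begin{enumerate}
\item Every elementary set is a finite disjoint union of sets of the form $P(g)\setminus P(f)$.
\item Finite sets of primes are elementary.
\item Let $K|\IQ$ be a finite Galois extension and $D$ a subgroup of its Galois group. The set of primes $\ell$ such that $D$ is the decomposition group of a place above $\ell$ is elementary.
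\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $P(f)\cup P(g)=P(fg)$. For separable $f$ and $g$ the \'etale algebra $\IQ[t]/(f)\otimes\IQ[t]/(g)$ has the form $\IQ[t]/(h)$, and then $P(f)\cap P(g)=P(h)$. Moreover $P(1)$ is empty and $P(t)$ contains all primes. So the atoms of the Boolean algebra generated by finitely many sets $P(f_i)$ have the required form.

(2) Fix a prime $p$, and integers $a,b$ which are independent in $\IQ_p^*$ modulo squares. The polynomial $(t^2-a)(t^2-b)(t^2-ab)$ has no root in $\IQ_p$, and has one in $\IQ_\ell$ for all $\ell\nmid 2ab$. For each remaining $\ell\neq p$, multiply it by $t^2-d$, where $d$ is a square in $\IQ_\ell$ but not in $\IQ_p$. For the resulting polynomial $f$, the complement of $P(f)$ is $\{p\}$.

(3) Let $f_D$ be the minimal polynomial of a generator of $K^D$. A prime $\ell$ lies in $P(f_D)$ if and only if $D$ contains a decomposition group above $\ell$. These groups are all conjugate, so the set in question is $P(f_D)\setminus\bigcup_{D'\subsetneq D}P(f_{D'})$.
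\end{proof}

\begin{para}
Up to finitely many exceptions, membership of $\ell$ in a given elementary set depends only on the subgroup generated by a Frobenius element in some finite Galois group. Thus it cannot distinguish a Frobenius class from its inverse. By Chebotarev's theorem, the set of primes $\ell\equiv 2\bmod 5$ is therefore not elementary.
\end{para}

Below, formulas and sentences are first order, without parameters, in the language of valued fields.

\begin{thm}[Ax, Ax--Kochen]\label{Thm:Ax}
\begin{enumerate}
\item The set of primes $\ell$ for which a given sentence holds in $\IQ_\ell$ is elementary.
\item One can decide whether a given sentence holds in all the fields $\IQ_\ell$.
\item The algebraic numbers in $\IQ_\ell$ form an elementary substructure of $\IQ_\ell$.
\end{enumerate}
\end{thm}

For (1) and (2) see \cite{Ax} together with \cite{AK}, and for (3) see \cite{AK} or \cite{PR}. Ax works with roots modulo $\ell$ instead of roots in $\IQ_\ell$. This makes no difference, by Hensel's lemma and Lemma \ref{Lem:Elem}(2). The set in (1) can be found effectively: list all Boolean combinations of sets $P(f)$, and test them one after the other using (2).

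\section{The coranks of the second Tate--Shafarevich group}\label{Sec:Corank}

We fix a prime $\ell$, and describe the $\ell$--primary part of $\Sha^2$ by linear algebra. Multiplicative groups are written additively whenever they serve as modules. For an abelian group $A$ we put $\widehat A=\varprojlim A/\ell^iA$, and for a $\IQ$--vector space $V$ we put $V_\ell=V\otimes\IQ_\ell$.

\begin{para}\label{Par:Duality}
Let $M=[u:Y\to T]$ be a toric 1--motive over $k$, placed in degrees $-1$ and $0$. Its Tate module is an extension
\[0\to\Tell T\to\Tell M\to Y\otimes\IZ_\ell\to0,\]
whose connecting map is, up to sign, $u$ followed by the Kummer map. The dual $M^\vee$ is again toric, and $M^{\vee\vee}\cong M$. The group $\Sha^2(k,M^\vee)$ is torsion, and by \cite{Jos}, Proposition 2.2, its $\ell$--primary part is the Pontryagin dual of $\Sha^1(k,\Tell M)$. So it is enough to study the latter group.
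\end{para}

\begin{para}\label{Par:Setup}
Suppose first that $M$ is \emph{split} over a number field $K$, which means that $Y$ is constant and $T=\IG_m^n$. Choose a finite set of places $S$, containing the archimedean ones, such that the ring of $S$--integers is principal and $u(Y)\subseteq\Lambda^n$, where $\Lambda$ is the group of $S$--units. Put
\[U=\Lambda\otimes\IQ,\qquad X=u(Y)\otimes\IQ\subseteq U^n.\]
For a place $w$ we have the localisation map $\loc_w:U_\ell\to\widehat{K_w^*}\otimes\IQ$. Maps defined on $U_\ell$ are applied to $U_\ell^n$ coordinatewise.

Let $\widetilde X_\ell$ be the space of those $x\in U_\ell^n$ for which there is a \emph{bounded} subset $B\subseteq X_\ell$ with
\[\xi(x)\in\xi(B)\quad\text{for all linear forms }\xi:U_\ell\to\IQ_\ell,\]
and set
\[N_\ell=\{x\in\widetilde X_\ell\mid \loc_w(x)\in\loc_w(X_\ell)\text{ for all }w\mid\ell\}.\]
\end{para}

\begin{thm}\label{Thm:Corank}
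The Kummer map induces an isomorphism $N_\ell/X_\ell\cong\Sha^1(K,\Tell M)\otimes\IQ$.
\end{thm}

\begin{lem}\label{Lem:Units}
The group $\Sha^1(K,\Tell M)$ is the subgroup of $(\Lambda^n/u(Y))\otimes\IZ_\ell$ formed by the classes of those $x\in\Lambda^n\otimes\IZ_\ell$ whose image in $(\widehat{K_w^*})^n$ lies in the image of $Y\otimes\IZ_\ell$ for every place $w$.
\end{lem}

\begin{proof}
Over $K$, and likewise over each $K_w$, we have an exact sequence
\[Y\otimes\IZ_\ell\to(\widehat{K^*})^n\to H^1(K,\Tell M)\to\Hom_{\mathrm{cont}}(\Gal(\overline K|K),Y\otimes\IZ_\ell).\]
By Chebotarev's theorem a locally trivial class has image zero in the last group. So it comes from some $x\in(\widehat{K^*})^n$, and local triviality is the stated condition on $x$. This condition forces the valuations of $x$ outside $S$ to vanish. Since $K^*\cong\Lambda\oplus\bigoplus_{w\notin S}\IZ$, we get $x\in\Lambda^n\otimes\IZ_\ell$.
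\end{proof}

\begin{lem}\label{Lem:Kummer}
There is an integer $m\ge1$ with the following property. For every homomorphism $\xi:\Lambda\to\IZ_\ell$ and every $i\geq1$, the map $m\xi\bmod\ell^i$ factors through $\Lambda\to\widehat{K_w^*}$ for some place $w$.
\end{lem}

\begin{proof}
Put $K_\infty=K(\mu_{\ell^\infty})$, and let $J$ be the image of the Kummer homomorphism $\Gal(\overline K|K_\infty)\to\Hom(\Lambda,\IZ_\ell(1))$. An element of $\Lambda\otimes\IZ_\ell\subseteq H^1(K,\IZ_\ell(1))$ which is killed by $J$ lies in the finite group $H^1(\Gal(K_\infty|K),\IZ_\ell(1))$. Hence the closed subgroup $J$ has finite index $m$.

Identify $\IZ_\ell(1)$ with $\IZ_\ell$ as a group, and choose $\sigma\in\Gal(\overline K|K_\infty)$ with image $m\xi$. By Chebotarev's theorem, $\sigma$ acts on $K(\mu_{\ell^i},\Lambda^{1/\ell^i})$ as a Frobenius element at some place $w\notin S$ not dividing $\ell$. Then $m\xi\bmod\ell^i$ is the $\ell^i$--th power residue symbol at $w$.
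\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Corank}]
Let $B$ be the image of $Y\otimes\IZ_\ell$ in $X_\ell$. It is a lattice.

Suppose that $x\in\Lambda^n\otimes\IZ_\ell$ satisfies the condition of Lemma \ref{Lem:Units}. For $\xi:\Lambda\to\IZ_\ell$, Lemma \ref{Lem:Kummer} gives $m\xi(x)\in m\xi(B)+\ell^i\IZ_\ell^n$ for all $i$, hence $\xi(x)\in\xi(B)$. Every linear form on $U_\ell$ is a multiple of such a $\xi$. So the image of $x$ in $U_\ell^n$ lies in $\widetilde X_\ell$, and the conditions at the places above $\ell$ put it in $N_\ell$.

Conversely, every element of $N_\ell$ has a positive integral multiple which lifts to some $x\in\Lambda^n\otimes\IZ_\ell$ with $\xi(x)\in\xi(B)$ for all $\xi$. Let $m_0$ be the number of roots of unity in $K$. If $w\notin S$ and $w\nmid\ell$, then $\Lambda$ maps into a finite cyclic subgroup of $\widehat{K_w^*}$. Multiplied by $m_0$, this map kills the torsion of $\Lambda$, so it lifts to a homomorphism $\xi:\Lambda\to\IZ_\ell$. Therefore $m_0x$ satisfies the local condition at all these places.

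At each of the finitely many other places, some positive multiple of $x$ satisfies the local condition. For archimedean $w$ this is because $\widehat{K_w^*}$ is finite, for finite $w\nmid\ell$ it follows on taking $\xi=\ord_w$, and for $w\mid\ell$ it is part of the definition of $N_\ell$. So a positive multiple of $x$ defines an element of $\Sha^1(K,\Tell M)$.
\end{proof}

\begin{para}\label{Par:Nonsplit}
Now let $M=[Y\to T]$ be any toric 1--motive over $k$. Choose a finite Galois extension $K|\IQ$ which contains $k$ and splits $M$, and put $G=\Gal(K|\IQ)$ and $H=\Gal(K|k)$. We use the notation of \ref{Par:Setup} for $M$ over $K$, with $S$ stable under $G$. The action of $H$ on $T(K)$ induces an action on $U^n$ which preserves $X$. We write $V\subseteq U^n$ for the space of invariants.
\end{para}

\begin{cor}\label{Cor:Shape}
The group $\Sha^2(k,M^\vee)$ has the form $(\ast)$, with $F$ finite and
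\[c(\ell)=\dim(N_\ell\cap V_\ell)-\dim(X\cap V).\]
\end{cor}

\begin{proof}
The $\IZ_\ell$--module $\Sha^1(k,\Tell M)$ is finitely generated (\cite{Jos}, Theorem 4.1). Restriction and corestriction preserve local triviality, so they identify $\Sha^1(k,\Tell M)\otimes\IQ$ with the $H$--invariants of $\Sha^1(K,\Tell M)\otimes\IQ$. Since the Kummer map is equivariant, Theorem \ref{Thm:Corank} gives the formula for the rank. If $\ell\nmid[K:k]$, then $\Sha^1(k,\Tell M)$ embeds into $(\Lambda^n/u(Y))\otimes\IZ_\ell$, which is torsion free for almost all $\ell$. We conclude by the duality recalled in \ref{Par:Duality}.
\end{proof}

\section{Generic logarithms}\label{Sec:Generic}

In this section we prove Theorem \ref{Main2}. We keep the notation of \ref{Par:Nonsplit} and let $\ell$ vary. The plan is to replace the logarithms occurring in $N_\ell$ by variables, after which the dimension in Corollary \ref{Cor:Shape} is given by a first order condition on $\IQ_\ell$.

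\begin{para}\label{Par:Types}
Choose an embedding $\iota:K\to\Qlbar$, and let $w$ be the place it induces. We define the \emph{type} of $(\ell,\iota)$ to be the triple $(D,v,U_0)$, where $D\subseteq G$ is the decomposition group of $w$, where $v:U\to\IQ$ is the map $\ord_w$, and where $U_0$ is the kernel of $\log\circ\,\iota:U\to\Qlbar$.

A number has logarithm zero if and only if one of its positive powers is an integral power of $\ell$. So $U_0$ is the line spanned by $\ell$ if $w\in S$, while $U_0=0$ and $v=0$ if $w\notin S$. By Lemma \ref{Lem:Elem}, we can therefore partition the primes into finitely many elementary sets, and choose the embeddings so that the type is constant on each of them.
\end{para}

\begin{para}
Fix $\ell$ and $\iota$, of type $(D,v,U_0)$. Let $E$ be a field containing $\IQ_\ell$ and let $\lambda:U/U_0\to E$ be a $\IQ$--linear map. We extend $v$ and $\lambda$ to $E$--linear forms on $U\otimes E$, and let $G$ act on $U^n$ coordinatewise. Define $N(\lambda)$ to be the space of those $x\in(\widetilde X_\ell\cap V_\ell)\otimes_{\IQ_\ell}E$ for which there are elements $y_g\in X\otimes E$, indexed by $g\in G$, such that
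\begin{equation}\label{Eq:System}
v(g(x-y_g))=0\quad\text{and}\quad\lambda(dg(x-y_g))=0\qquad\text{for all }g\in G,\ d\in D.
\end{equation}
\end{para}

\begin{lem}\label{Lem:Log}
We have $(N_\ell\cap V_\ell)\otimes_{\IQ_\ell}\Qlbar=N(\log\circ\,\iota)$.
\end{lem}

\begin{proof}
The places above $\ell$ are those induced by the embeddings $\iota g$. The pair $(\ord_w,\log)$ identifies $\widehat{K_w^*}\otimes\IQ$ with $\IQ_\ell\oplus K_w$. So localisation at the place of $\iota g$ has the same kernel as the $\IQ_\ell$--linear map
\[(v\circ g,\ \log\circ\,\iota g):U_\ell\to\IQ_\ell\oplus K_w.\]
We have $K_w\otimes_{\IQ_\ell}\Qlbar=\prod_{d\in D}\Qlbar$, and the logarithm commutes with $D$. After extension of scalars, the kernel is thus cut out by the forms $v\circ g$ and $\lambda\circ dg$ with $\lambda=\log\circ\,\iota$. The lemma follows, since sums and intersections of subspaces commute with extension of scalars.
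\end{proof}

\begin{lem}\label{Lem:Generic}
Assume \textup{(AI)}. Then $\dim(N_\ell\cap V_\ell)$ is the unique integer $j$ such that $\dim N(\lambda)=j$ for all $\lambda$ in some ball of $\Hom(U/U_0,\IQ_\ell)$.
\end{lem}

\begin{proof}
Take coordinates with respect to rational bases. The space $\widetilde X_\ell\cap V_\ell$ is defined in $\IQ_\ell$ by the formula
\begin{equation}\label{Eq:Formula}
x\in V_\ell\quad\text{and}\quad\exists\rho\ \forall\xi\ \exists y\in X_\ell:\ |y|\le|\rho|\ \text{ and }\ \xi(y)=\xi(x).
\end{equation}
By Theorem \ref{Thm:Ax}(3) it has a basis with algebraic coordinates. In this basis, \eqref{Eq:System} is a linear system in $x$ and the $y_g$, whose coefficients are polynomials in $\lambda$ with algebraic coefficients. The dimension of $N(\lambda)$ is the dimension of its solution space, minus the dimension of the space of solutions with $x=0$. Both are given by ranks of matrices of such polynomials. Hence there are an integer $j$ and a nonzero polynomial $\Delta$ with algebraic coefficients, namely a product of two minors, such that $\dim N(\lambda)=j$ whenever $\Delta(\lambda)\ne0$.

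The coordinates of $\log\circ\,\iota$ are the logarithms of a basis of $U/U_0$. They are linearly independent over $\IQ$, hence algebraically independent by (AI). So $\Delta(\log\circ\,\iota)\neq0$, and $j=\dim(N_\ell\cap V_\ell)$ by Lemma \ref{Lem:Log}. On the other hand, the set where $\Delta\ne0$ is open and dense in $\Hom(U/U_0,\IQ_\ell)$. It contains a ball and meets every ball, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
As $M\mapsto M^\vee$ is an involution, we may treat $\Sha^2(k,M^\vee)$. By Corollary \ref{Cor:Shape} it has the form $(\ast)$, with $F$ finite and $c(\ell)\le\dim U^n$.

The formula \eqref{Eq:Formula} does not depend on $\ell$, and the system \eqref{Eq:System} depends only on the type. So for each type $\tau$ and each $j$, the condition of Lemma \ref{Lem:Generic} is a sentence $\varphi_{\tau,j}$. For a prime $\ell$ of type $\tau$, we have $c(\ell)=j-\dim(X\cap V)$ if and only if $\varphi_{\tau,j}$ holds in $\IQ_\ell$. By \ref{Par:Types} and Theorem \ref{Thm:Ax}(1), the function $c$ is elementary.

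The input of the algorithm consists of a splitting field, the Galois lattices $Y$ and $\Hom(\IG_m,T)$, and the coordinates of $u$ on a basis of $Y$. Class groups and groups of $S$--units can be computed. Therefore so can $U$ with its $G$--action, the subspaces $X$ and $V$, the partition of \ref{Par:Types}, and the finitely many sentences $\varphi_{\tau,j}$. As explained after Theorem \ref{Thm:Ax}, we can then find the level sets of $c$. The group is finite if and only if $c$ vanishes identically, which we can decide by Theorem \ref{Thm:Ax}(2).
\end{proof}

\section{1--motives with prescribed Tate--Shafarevich group}\label{Sec:Constr}

In this section we prove Theorem \ref{Main1}. Its essential case is the following.

\begin{thm}\label{Thm:Block}
Let $f,g\in\IQ[t]$ be nonzero, and let $K$ be the splitting field of $g$. There is a split 1--motive $M$ over $K$ such that, for every prime $\ell$,
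\[\Sha^1(K,\Tell M)\cong\begin{cases}\IZ_\ell&\text{if }\ell\in P(g)\setminus P(f),\\0&\text{otherwise.}\end{cases}\]
\end{thm}

If $g$ is constant we take $M=0$, so we assume that it is not. We begin with the linear algebra, then define $M$, and finally compute the rank and the torsion of $\Sha^1(K,\Tell M)$.

\begin{para}
Choose nonzero forms $f_1,\dots,f_r\in\IQ[t_0,t_1,t_2]$ of a common degree $e\ge1$, whose common zeros in $\IP^2(\overline\IQ)$ are exactly the points $(\theta:1:0)$ with $f(\theta)=0$. Let $C$ be the dual of the space of ternary forms of degree $e$ over $\IQ$. For $\gamma\in C$ and a triple $p=(p_0,p_1,p_2)$ of elements of a $\IQ$--vector space, put
\[\beta(\gamma,p)=\big(\gamma(ht_{s'})\,p_s-\gamma(ht_s)\,p_{s'}\big)_{h,\ s<s'},\]
where $h$ runs through the monomials of degree $e-1$. Let $b$ be the number of coordinates. We use the same notation after extending scalars. For $p$ with entries in a field, $\ev_p$ denotes evaluation of forms at $p$.
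\end{para}

\begin{lem}\label{Lem:Veronese}
Let $E$ be a field of characteristic zero.
\begin{enumerate}
\item For nonzero $p\in E^3$, the kernel of $\beta(-,p):C\otimes E\to E^b$ is spanned by $\ev_p$.
\item Let $z:E^3\to E^b$ be a linear map with $z(p)\in\beta(C\otimes E,p)$ for all $p$. Then $z=\beta(\gamma,-)$ for a unique $\gamma\in C\otimes E$.
\end{enumerate}
\end{lem}

\begin{proof}
The coordinates of $\beta(\gamma,p)$ are the values of $\gamma$ on the forms $h\cdot(p_st_{s'}-p_{s'}t_s)$. These span the space of forms of degree $e$ vanishing at $p$, whence (1).

It follows that $\beta$ is a morphism $C\otimes\cO\to\cO(1)^b$ of constant rank on $\IP^2_E$, with kernel $\cO(-e)$. Its image $\mathcal F$ is thus a subbundle. A map $z$ as in (2) is a section of $\cO(1)^b$ whose image in the vector bundle $\cO(1)^b/\mathcal F$ vanishes at all $E$--points. These are dense, so $z$ is a section of $\mathcal F$. As $H^0(\IP^2,\cO(-e))$ and $H^1(\IP^2,\cO(-e))$ vanish, the map $C\otimes E\to H^0(\IP^2_E,\mathcal F)$ is bijective.
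\end{proof}

\begin{para}\label{Par:Numbers}
Let $I$ be the set of pairs $i=(\theta,\nu)$, where $\theta\in K$ is a root of $g$ and $\nu\in\{1,2\}$. For each $i$ we choose a triple $a_i=(a_{i0},a_{i1},a_{i2})$ in $K^*$ as follows. The numbers $a_{i0}$ and $a_{i1}$ are rational primes unramified in $K$. The number $a_{i2}$ generates a prime ideal of $\IQ(\theta)$, lying over a rational prime which splits completely in $K$. The $3|I|$ rational primes involved are to be distinct. Such a choice is possible by Chebotarev's theorem, applied to a Galois extension containing $K$ and the Hilbert class field of $\IQ(\theta)$. We record two properties.
\begin{enumerate}
\item[(a)] Each of these numbers has valuation $1$ at a place of $K$ where all the others are units. So they are a basis of a free group $A\subseteq K^*$. If $\mu$ denotes the group of roots of unity in $K$, then $K^*/(\mu\oplus A)$ is torsion free.
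\item[(b)] If $\sigma\in\Gal(K|\IQ)$ moves $\theta$, then $\sigma(a_{i2})/a_{i2}$ is not a root of unity. Indeed, the divisor of $a_{i2}$ on $K$ is the sum over a $\Gal(K|\IQ(\theta))$--orbit of primes with trivial decomposition group, so $\sigma$ moves it.
\end{enumerate}
\end{para}

\begin{para}
Put $\mathcal C=C^{I\times\{1,\dots,r\}}$ and $n=|I|rb$, and define linear maps
\begin{align*}
\alpha&:\mathcal C\to(A\otimes\IQ)^n,&\alpha(\gamma)&=\big(\beta(\gamma_{ij},a_i)\big)_{i,j},\\
\phi&:\mathcal C\to\IQ,&\phi(\gamma)&=\textstyle\sum_{i,j}\gamma_{ij}(f_j).
\end{align*}
The map $\alpha$ is injective by (a) and the uniqueness in Lemma \ref{Lem:Veronese}(2), and $\phi$ is nonzero. We set
\[X=\alpha(\ker\phi),\qquad Y=A^n\cap X,\qquad M=[Y\to\IG_m^n],\]
the arrow being the inclusion. We use the notation of \ref{Par:Setup} for $M$, with $S$ large enough that $A\subseteq\Lambda$. We write $\alpha$ and $\phi$ also for their extensions to $\mathcal C_\ell$.
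\end{para}

\begin{lem}\label{Lem:Upper}
Let $x\in U_\ell^n$ satisfy $\xi(x)\in\xi(X_\ell)$ for all linear forms $\xi$ on $U_\ell$. Then $x\in\alpha(\mathcal C_\ell)$. If $\ell\in P(f)$, then $x\in X_\ell$.
\end{lem}

\begin{proof}
Consider a block $x_{ij}\in U_\ell^b$ of $x$. For all $\xi$ we have $\xi(x_{ij})\in\beta(C_\ell,\xi(a_i))$. Taking forms $\xi$ which kill $a_i$, we see that the coordinates of $x_{ij}$ are linear combinations of the three entries of $a_i$. So $\xi(x_{ij})=z(\xi(a_i))$ for a linear map $z:\IQ_\ell^3\to\IQ_\ell^b$. By (a), the vector $\xi(a_i)$ is arbitrary. Lemma \ref{Lem:Veronese}(2) now gives $x_{ij}=\beta(\gamma_{ij},a_i)$ for some $\gamma_{ij}\in C_\ell$, so $x=\alpha(\gamma)$.

Suppose that $\ell\in P(f)$, and let $p\in\IQ_\ell^3$ be a nontrivial common zero of the $f_j$. By (a) there is a form $\xi$ with $\xi(a_i)=p$ for all $i$. Choose $\gamma'\in\ker\phi$ with $\xi(\alpha(\gamma-\gamma'))=0$. By Lemma \ref{Lem:Veronese}(1), every component of $\gamma-\gamma'$ is a multiple of $\ev_p$. Hence $\phi(\gamma)=\phi(\gamma-\gamma')=0$.
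\end{proof}

\begin{lem}\label{Lem:NoRoot}
If $\ell\notin P(g)$, then $N_\ell=X_\ell$.
\end{lem}

\begin{proof}
Fix a place $w\mid\ell$ and an element of $N_\ell$. By Lemma \ref{Lem:Upper} it has the form $\alpha(\gamma)$, and there is $\gamma'\in\ker\phi$ with $\loc_w\alpha(\gamma-\gamma')=0$.

Let $i=(\theta,\nu)\in I$. Since $\theta\in K_w$ does not lie in $\IQ_\ell$, some $\sigma\in\Gal(K_w|\IQ_\ell)$ moves it. The kernel of $K^*\to\widehat{K_w^*}\otimes\IQ$ is $\mu$. So $\loc_w(a_{i0})$ is nonzero and fixed by $\sigma$, whereas $\loc_w(a_{i2})$ is not fixed, by (b). These two vectors are therefore linearly independent. Composing $\loc_w$ with two suitable linear forms, we obtain independent vectors $p,p'\in\IQ_\ell^3$ with
\[\beta(\gamma_{ij}-\gamma'_{ij},p)=\beta(\gamma_{ij}-\gamma'_{ij},p')=0\quad\text{for all }j.\]
As $\ev_p$ and $\ev_{p'}$ are independent, Lemma \ref{Lem:Veronese}(1) gives $\gamma_{ij}=\gamma'_{ij}$. Thus $\gamma=\gamma'$ lies in $\ker\phi$.
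\end{proof}

\begin{lem}\label{Lem:Lower}
If $\ell\in P(g)\setminus P(f)$, then $N_\ell=\alpha(\mathcal C_\ell)$.
\end{lem}

\begin{proof}
The forms $f_j$ have no common zero on the compact set of primitive vectors of $\IZ_\ell^3$, so $\max_j|f_j|\ge\varepsilon$ on this set for some $\varepsilon>0$. Given $i\in I$ and $p\in\IQ_\ell^3$, possibly zero, choose a primitive vector $\tilde p$ with $p\in\IQ_\ell\tilde p$, and an index $j$ with $|f_j(\tilde p)|\ge\varepsilon$. Let $\delta_{i,p}\in\mathcal C_\ell$ have the component $\ev_{\tilde p}/f_j(\tilde p)$ at $(i,j)$, and zero elsewhere. These elements form a bounded set, we have $\phi(\delta_{i,p})=1$, and $\beta(-,p)$ kills the nonzero component of $\delta_{i,p}$.

Let $\gamma\in\mathcal C_\ell$ satisfy $\phi(\gamma)=1$. The elements $y_{i,p}=\alpha(\gamma-\delta_{i,p})$ form a bounded subset of $X_\ell$. Given a linear form $\xi$, take any $i$ and put $p=\xi(a_i)$. Then $\xi(\alpha(\gamma))=\xi(y_{i,p})$, so $\alpha(\gamma)\in\widetilde X_\ell$.

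Now let $w\mid\ell$. Some root $\theta$ of $g$ lies in $\IQ_\ell\subseteq K_w$. The two triples attached to $\theta$ involve different rational primes, so for one of them, say $a_i$, all entries lie in $\IZ_\ell^*$. The image of $\IZ_\ell^*$ spans a line $\IQ_\ell\,\omega$ in $\widehat{K_w^*}\otimes\IQ$. Writing $\loc_w(a_i)=(p_0\omega,p_1\omega,p_2\omega)$, we get $\loc_w\alpha(\gamma)=\loc_w(y_{i,p})$. Hence $\alpha(\gamma)\in N_\ell$. Such elements span $\alpha(\mathcal C_\ell)$, and the opposite inclusion is Lemma \ref{Lem:Upper}.
\end{proof}

\begin{lem}\label{Lem:TorsionFree}
The group $\Sha^1(K,\Tell M)$ is torsion free for every $\ell$.
\end{lem}

\begin{proof}
By (a), the group $\mu\oplus A$ is a direct summand of $\Lambda$, and hence of $K^*$, with free complement. By construction $A^n/Y$ is torsion free. So the torsion subgroup of $(\Lambda^n/Y)\otimes\IZ_\ell$ is $\mu_q^n$, where $q$ is the order of the $\ell$--primary part of $\mu$. We may assume $q>1$.

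A primitive $\ell$--th root of unity is not the product of an element of $A$ and a $q$--th power, as one sees by projecting to $\mu$. By Kummer theory, $K(\mu_{\ell q})$ is therefore not contained in $K(A^{1/q})$. Choose a place $w\notin S$, not dividing $\ell$, which splits completely in the second field but not in the first. The $\ell$--primary part of the multiplicative group of its residue field has order $q$. Hence $A$ maps to zero in $\widehat{K_w^*}$, while $\mu_q$ injects. By Lemma \ref{Lem:Units}, no nonzero element of $\mu_q^n$ lies in $\Sha^1(K,\Tell M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Block}]
The space $X_\ell$ is a hyperplane in $\alpha(\mathcal C_\ell)$. By Lemmas \ref{Lem:Upper}, \ref{Lem:NoRoot} and \ref{Lem:Lower}, the dimension of $N_\ell/X_\ell$ is $1$ for $\ell\in P(g)\setminus P(f)$ and $0$ for all other $\ell$. We conclude by Theorem \ref{Thm:Corank} and Lemma \ref{Lem:TorsionFree}.
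\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
The Weil restriction to $\IQ$ of a toric 1--motive over $K$ is toric. Its Tate module is the induced module, which has the same $\Sha^1$ by Shapiro's lemma. By Theorem \ref{Thm:Block} and \ref{Par:Duality}, the group $\bigoplus_{\ell\in\Sigma}\IQ_\ell/\IZ_\ell$ is thus the $\Sha^2$ of a toric 1--motive over $\IQ$ whenever $\Sigma=P(g)\setminus P(f)$. By Lemma \ref{Lem:Elem}(1), an elementary function is a finite sum of indicator functions of such sets. As $\Sha^2$ commutes with finite direct sums, it only remains to realise the finite cyclic groups.

This is classical, and we recall how it is done. Given $m\ge2$, choose a prime $p\equiv1\bmod m$ and a prime $q$ which splits completely in $\IQ(\mu_{pm},p^{1/m})$. Let $L$ be the compositum of the subfields of degree $m$ of $\IQ(\mu_p)$ and $\IQ(\mu_q)$, so that $\Gamma=\Gal(L|\IQ)\cong(\IZ/m\IZ)^2$. The prime $q$ splits completely in the first subfield and $p$ in the second, so all decomposition groups in $\Gamma$ are cyclic.

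Let $I_\Gamma$ be the augmentation ideal of $\IZ[\Gamma]$. For each subgroup $D\subseteq\Gamma$ we have $H^1(D,I_\Gamma)=\IZ/|D|\IZ$, and the restriction maps are the natural projections. The orders of the decomposition groups divide $m$, and some are equal to $m$. Hence $\Sha^1(\IQ,I_\Gamma)=m\IZ/m^2\IZ$. By Poitou--Tate duality (\cite{Mil}, Theorem I.4.20), the torus $T$ with character group $I_\Gamma$ has $\Sha^2(\IQ,T)\cong\IZ/m\IZ$.
\end{proof}

\section{Jossen's questions and Leopoldt's conjecture}\label{Sec:Jossen}

We now answer the three questions of \cite{Jos}, Section 8, and explain what is left of the connection with Leopoldt's conjecture.

\begin{para}
Question 8.3 asks whether Leopoldt's conjecture for $k$ makes the pairing between $\Sha^0(k,M)$ and $\Sha^2(k,M^\vee)$ a perfect pairing of finite groups for all toric $M$. It does not, even for $k=\IQ$, where the conjecture is trivially true. Theorem \ref{Thm:Block} with $g=t$ and $f=1$ gives a split $M$ with $\Sha^2(\IQ,M^\vee)\cong\IQ/\IZ$.
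\end{para}

\begin{para}
Question 8.1 concerns the group $H^1_*(k,\Tell M)$ of classes which vanish on every procyclic subgroup of the Galois group. It asks whether this group is obtained by tensoring with $\IZ_\ell$ a certain group of rational points modulo $u(Y)$. If so, its rank would not depend on $\ell$.

Take the 1--motive of Theorem \ref{Thm:Block} with $g=t$ and $f=t^2+1$. By \cite{Jos}, Theorem 3.1 and Proposition 4.2, the group $H^1_*(\IQ,\Tell M)$ contains $\Sha^1(\IQ,\Tell M)$, and its rank is at most the dimension modulo $X_\ell$ of the space of all $x$ as in Lemma \ref{Lem:Upper}. So the rank is $1$ for $\ell=3$ and $0$ for $\ell=5$, and the answer is negative.
\end{para}

Question 8.2 asks whether a rational point of a semiabelian variety, which lies in the closure of a finitely generated subgroup at every finite place, must lie in the subgroup. A counterexample results from the matrices of trace zero used in \cite{Jos,JP}, once they are doubled as in \ref{Par:Numbers}.

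\begin{prop}
There are a finitely generated subgroup $Y\subseteq\IG_m^4(\IQ)$ and a point $Q\in\IG_m^4(\IQ)$, of infinite order modulo $Y$, such that $Q$ lies in the closure of $Y$ in $\IG_m^4(\IQ_p)$ for every prime $p$.
\end{prop}

\begin{proof}
Consider $a=(5,13)$ and $a'=(17,29)$ as column vectors over the additively written group $\IQ^*$. Let $Y$ consist of the points $(\gamma a,\gamma'a')$, where $\gamma$ and $\gamma'$ are integral $2\times2$ matrices with $\tr\gamma+\tr\gamma'=0$. Let $Q$ be a point of the same shape with $\tr\gamma+\tr\gamma'=1$. It has infinite order modulo $Y$.

Given $p$, one of the two vectors, say $a$, has its entries in $\IZ_p^*$, and in $1+4\IZ_2$ if $p=2$. This group is procyclic. In each of its Sylow subgroups, the component of one entry is therefore a multiple of that of the other. So $a$ is killed by a unimodular row vector over the profinite completion of $\IZ$, and hence by a matrix of trace $1$ over that ring. Approximate this matrix by integral matrices $\gamma_s$ of trace $1$. The points $Q-(\gamma_sa,0)$ lie in $Y$ and converge to $Q$.
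\end{proof}

Thus Leopoldt's conjecture cannot be reached through a finiteness theorem for all split 1--motives. It is nevertheless contained in the finiteness problem for individual ones, as the following variant of \cite{Jos}, Theorem 6.1 shows. This explains why a hypothesis like (AI) enters Theorem \ref{Main2}.

\begin{prop}
Let $K$ be a number field of unit rank $r\ge2$ with a single place $w$ above $\ell$. Let $a$ be a column vector of $r$ independent units, let $Y$ be the group of integral $r\times r$ matrices of trace zero, and let $M=[Y\to\IG_m^r]$ be given by $\gamma\mapsto\gamma a$. The $\ell$--primary part of $\Sha^2(K,M^\vee)$ is finite if and only if Leopoldt's conjecture holds for $K$ and $\ell$.
\end{prop}

\begin{proof}
Linear forms which kill $a$ show that every element of $\widetilde X_\ell$ is of the form $\gamma a$ for a matrix $\gamma$ over $\IQ_\ell$. All such elements lie in $\widetilde X_\ell$, because every vector of $\IQ_\ell^r$ is killed by a matrix of trace $1$ over $\IZ_\ell$. Hence $N_\ell\neq X_\ell$ if and only if some matrix of trace $1$ kills $\loc_w(a)$. This happens exactly when the entries of $\loc_w(a)$ are linearly dependent over $\IQ_\ell$, that is, when Leopoldt's conjecture fails.
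\end{proof}

\section{Open questions and problems}\label{Sec:Open}

We end with three questions. The first is the part of the classification that we have not been able to reach.

\begin{que}
Is the corank of the $\ell$--primary part of $\Sha^2(k,M)$ an elementary function of $\ell$ for every 1--motive $M$?
\end{que}

For the dual of a semiabelian variety, the conditions above $\ell$ involve ranks of matrices of $\ell$--adic abelian logarithms. We know of no result which determines these ranks in general.

\begin{que}
Which of the groups $(\ast)$ occur as $\Sha^2(k,G)$ for a semiabelian variety $G$?
\end{que}

Our construction exploits that the Tate module of $\IG_m$ has rank one, so that local extensions of degree two already impose new conditions. It does not carry over as it stands to abelian varieties.

\begin{que}
Is there a practical algorithm for computing the function $c$ of Theorem \ref{Main2}?
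\end{que}

The algorithm we gave relies on the decision procedure for the fields $\IQ_\ell$. The main step towards a practical one would be a direct computation of the spaces $\widetilde X_\ell$, which is a bounded version of Problem 8.4 in \cite{Jos}.

\end{document}
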